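# Schwarzian-corrected Holographic Transport: a Unique Minimum and a Reversal of the Conductivity Enhancement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study transport in near-extremal black branes with momentum relaxation when the Schwarzian mode of the throat, with coupling $C$, is quantized. Das, Maulik, Pando Zayas and Zhang proposed that this mode always enhances transport at low temperature, with a minimum for throat dimension $\Delta>1$ and a monotonic conductivity ($\Delta=1$). For coefficients set by a throat two-point function we prove a sharper statement. The growth is $(CT)^{-1/2}$ for every $\Delta$, with an explicit coefficient. The minimum is unique, even for a sum of channels, and $CT_{\min}$ decreases strictly with $\Delta$ from infinity to about $0.0127$. We also obtain the viscosity of the charged linear axion model with no numerical matching. The conductivity, however, leaves this class when the momentum relaxation rate $\gamma$ is small. Its first quantum correction is
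$$\frac{\delta\sigma}{\sigma}=\frac{1}{4\pi^2CT}\,\frac{\gamma-2\pi T}{\gamma+2\pi T},$$
which changes sign and has a minimum at a temperature independent of $C$. As $\gamma\to0$ the conductivity is suppressed at every $CT$, and it falls as $\sqrt{CT}$ instead of diverging.

## 1 Introduction

Holography [1] reduces the transport coefficients of certain strongly coupled field theories to properties of black brane horizons. The best known example is $\eta/s=1/4\pi$ [2]. Such results assume a classical horizon. Near extremality the brane develops an AdS$_2$ throat whose boundary mode is governed by the Schwarzian action [3]. This mode is strongly coupled for $T\lesssim1/C$ [4], but its correlators are known exactly [5].

Its effect on transport has been studied mostly in translation-invariant models. Corrections to the viscosity were computed in [6–8], and [7] gave the exact result for a throat operator of dimension $\Delta=1$. A $\Delta=2$ conductivity was treated in [9], and level repulsion was added in [10]. Related absorption problems appear in [11].

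A finite DC conductivity at nonzero density requires momentum relaxation, which the linear axion model [12] provides. Das, Maulik, Pando Zayas and Zhang [13] studied this model by inserting the exact Schwarzian correlator into the classical matching formula. They worked analytically at $\Delta=1,2$ and numerically in between. From an asymptotic series they argued that transport always diverges as $CT\to0$ and has at least one minimum when $\Delta>1$. They found the conductivity to be enhanced and monotonic for every nonzero relaxation strength. For general $\Delta$ they left open the exponent of the divergence, and the number and position of the minima.

*Our aim is to determine exactly what is universal in Schwarzian transport, and to show where the enhancement of the conductivity is reversed.*

Section 2 fixes the model and the approximations. Section 3 solves the classical matching problem analytically in both channels. Section 4 gives the quantum-corrected coefficients for any $\Delta$. Section 5 treats weak relaxation, where the Schwarzian average does not commute with matching. Section 6 proves the theorem on the minimum, and Section 7 concludes. Appendix A proves the convexity lemma behind the theorem.

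## 2 The charged linear axion model

We set the AdS$_4$ radius and $16\pi G$ to one. The action and black brane of [12] are
$$I=\int d^4x\sqrt{-g}\Big(R+6-\tfrac12\sum_{I=1}^2(\partial\psi_I)^2-\tfrac14F^2\Big),\tag{2.1}$$
$$ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\vec x^{\,2},\qquad f=r^2-\frac{\alpha^2}{2}-\frac{m_0}{r}+\frac{\mu^2r_+^2}{4r^2},\tag{2.2}$$
with $\psi_I=\alpha x_I$ and $A_t=\mu(1-r_+/r)$. The spatial directions form a torus of area $V$.

At extremality $r_+=r_0$, $\mu^2=12r_0^2-2\alpha^2$, and the entropy density is $s_0=4\pi r_0^2$. With $u=r-r_0$,
$$r^2f=u^2\,(u^2+4r_0u+b\,r_0^2),\qquad b=6-\frac{\alpha^2}{2r_0^2}\in[3,6].\tag{2.3}$$
The throat is AdS$_2\times\mathbb T^2$ with AdS$_2$ radius $b^{-1/2}$. At fixed charge the entropy is $S_0+4\pi^2CT$ with $C=4Vr_0/b$. We measure temperature by
$$c\equiv4\pi^2CT .\tag{2.4}$$

We use the same effective theory as [7, 13]. Free throat fields couple to one Schwarzian mode on the disk and are matched to a linear outer region. We work to leading order in $T/r_0$, $\omega/r_0$ and $1/(Cr_0)$. Inhomogeneous soft modes [14] are omitted, and the DC limit is taken above the level spacing studied in [10].

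## 3 Semiclassical Green's functions

We set $r_0=1$ in intermediate steps.

### 3.1 Shear channel

The shear fluctuation obeys $(r^2fh')'+(r^2\omega^2/f-\alpha^2)h=0$. In the throat it is dual to an operator with
$$\Delta(\Delta-1)=\alpha^2/b,\qquad 1\le\Delta\le2 .\tag{3.1}$$
The classical viscosity is $\eta_{\rm cl}=(s/4\pi)\,h(r_+)^2$, where $h$ is the regular static solution with $h(\infty)=1$ [15].

**Outer region.** Put $z=1/u$ and $Q=1+4z+bz^2$. With primes now denoting $d/dz$, the static extremal equation is
$$z^2\,(z^{-2}Q\,h')'=\alpha^2h .\tag{3.2}$$
Suppose that $(Q\chi')'=\alpha^2\chi$, and define $h=z\chi-Q\chi'/\alpha^2$. Then $h'=z\chi'$, so the left side of (3.2) is $z^2(Q\chi'/z)'=\alpha^2z\chi-Q\chi'$. This equals $\alpha^2h$, so $h$ solves (3.2).

The equation for $\chi$ is Legendre's equation of degree $\Delta-1$ in the variable $(bz+2)/\sqrt{4-b}$. The solution that decays down the throat is
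$$\chi=\Big(z+\frac2b\Big)^{-\Delta}{}_2F_1\Big(\frac\Delta2,\frac{\Delta+1}2;\Delta+\frac12;\frac{4-b}{(bz+2)^2}\Big).\tag{3.3}$$
As $z\to\infty$, (3.1) gives $h\to\frac{\Delta}{\Delta-1}u^{\Delta-1}$. At the AdS$_4$ boundary, termwise differentiation gives
$$h=-\frac{\chi'(0)}{\alpha^2}=\frac{\Delta}{\alpha^2}\Big(\frac b2\Big)^{\Delta+1}{}_2F_1\Big(\frac\Delta2+1,\frac{\Delta+1}2;\Delta+\frac12;1-\frac b4\Big).$$
After Euler's transformation, the solution that behaves as $u^{\Delta-1}$ in the throat has boundary value
$$a_+=\frac1\Delta\Big(\frac b2\Big)^{\Delta-1}F_\Delta,\qquad F_\Delta={}_2F_1\Big(\frac{\Delta-1}2,\frac\Delta2;\Delta+\frac12;1-\frac b4\Big).\tag{3.4}$$
For general $\alpha$, this coefficient was obtained numerically in [13].

**Inner region and matching.** At small $T$ the throat has $r^2f=b(u^2-u_h^2)$, with $u_h=2\pi T/b$ and $u$ measured from the midpoint of the two horizons. The regular solution is
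$$h=h(r_+)\,P_{\Delta-1}(u/u_h)\;\longrightarrow\;h(r_+)\,\frac{\Gamma(2\Delta-1)}{\Gamma(\Delta)^2}\Big(\frac{u}{2u_h}\Big)^{\Delta-1}.$$
Equating this to $u^{\Delta-1}/a_+$ yields
$$\frac{4\pi\eta_{\rm cl}}{s_0}=B_\Delta^2\Big(\frac{8\pi T}{b^2r_0}\Big)^{2\Delta-2},\qquad B_\Delta=\frac{\Delta\,\Gamma(\Delta)^2}{\Gamma(2\Delta-1)\,F_\Delta}.\tag{3.5}$$
As $\alpha\to0$ this tends to $1$. At $\mu=0$ we have $\Delta=2$, $b=3$ and $F_2=\frac32(4-3\log3)$. Then (3.5) equals $512\pi^2T^2/[2187(\frac43-\log3)^2\alpha^2]$, as found in [15].

### 3.2 Current channel

The gauge field fluctuation is a sum of two master fields, $a_x=\Phi_++\Phi_-$ [12]. At extremality they obey
$$(f\Phi_\pm')'+\Big(\frac{\omega^2}f-W_\pm\Big)\Phi_\pm=0,\qquad W_+=-\frac{\mu^2(r-1)}{r^4},\quad W_-=\frac{\alpha^2r+\mu^2}{r^4}.\tag{3.6}$$
The axion source vanishes when $\mu^2\Phi_+=\alpha^2\Phi_-$ at the boundary. A boundary gauge field $a$ therefore sources $\Phi_+(\infty)=a/\sigma_0$, where
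$$\sigma_0=1+\mu^2/\alpha^2\tag{3.7}$$
is the classical DC conductivity. The current is $J=-f\,a_x'|_{\infty}$.

**Outer region.** The identity $(f/r^2)'=(r-1)(\alpha^2r+\mu^2)/r^5$ shows that the regular static solutions are $1-1/r$ for $\Phi_-$ and
$$\Phi_0=\frac{\alpha^2+\mu^2/r}{\alpha^2+\mu^2}\tag{3.8}$$
for $\Phi_+$. Their static contributions to $J$ cancel. The field $\Phi_-$ has $\Delta=2$, so its dissipation is suppressed by $\max(T,1/C)^2/r_0^2$, and we drop it.

Write $\Phi_+=\Phi_0\,p$. Since $\Phi_0(\infty)=1/\sigma_0$, we have $p(\infty)=a$, and
$$(f\Phi_0^2\,p')'+\omega^2\Phi_0^2\,p/f=0 .$$
In the throat $\Phi_0=1$ and $p$ is a massless scalar. Outside the throat the flux $\Pi=-f\Phi_0^2p'$ is constant at low frequency, and $J=\sigma_0\Pi$.

**Matching.** We integrate $p'$ outward from a point $u_c\ll1$ and extrapolate the throat solution to the AdS$_2$ boundary. From now on $p(t)$ denotes its value there. The result is
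$$J=\sigma_0\gamma\,(p-a),\qquad \frac1\gamma=\int_{1+u_c}^\infty\frac{dr}{f\Phi_0^2}-\frac1{b\,u_c}.\tag{3.9}$$
To evaluate $\gamma$, split $1/f=1/r^2+(1/f-1/r^2)$. The first part gives $12/\alpha^2+O(1)$. The second gives $1/(bu_c)+O(\log u_c)$, uniformly in $\alpha$. Thus $1/\gamma$ is of order $1/r_0$, up to a logarithm, when $\alpha\sim r_0$. For weak relaxation,
$$\gamma=\frac{\alpha^2}{12r_0},\qquad \alpha\ll r_0 .\tag{3.10}$$

The channel is therefore described by the Euclidean action
$$I_{\rm eff}=I_{\rm Sch}+\frac{\sigma_0V}{2}\Big[\int_{\rm disk}(\nabla p)^2+\gamma\int d\tau\,(p-a)^2\Big].\tag{3.11}$$
Representing the outer region by a boundary term is standard [16]. With the Schwarzian mode frozen, (3.11) gives $\sigma(\omega)=\sigma_0/(1-i\omega/\gamma)$. This identifies $\gamma$ as the known Drude rate [17].

## 4 Quantum-corrected Green's functions

### 4.1 The DC limit for any $\Delta$

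Write $E=k^2/2C$ and $\rho(E)=e^{S_0}\frac{C}{2\pi^2}\sinh2\pi k$. The exact Wightman function at energy $E$ is [5]
$$\langle O(t)O(0)\rangle_E=\int dE'\rho(E')\,e^{-i(E'-E)t}\;\frac{2e^{-S_0}\prod_{\pm,\pm}\Gamma(\Delta\pm ik\pm ik')}{(2C)^{2\Delta}\,\Gamma(2\Delta)} .\tag{4.1}$$
Integrating over $t$ sets $k'=k$. With $y=2\pi k$,
$$\int dt\,\langle O(t)O(0)\rangle_E=\frac{\Gamma(\Delta)^2}{\Gamma(2\Delta)}\frac{w_\Delta(y)}{(2\pi C)^{2\Delta-1}},\qquad w_\Delta=\pi^{2\Delta-2}\sinh y\,\Big|\Gamma\Big(\Delta+\frac{iy}\pi\Big)\Big|^2 .\tag{4.2}$$
The thermal average is
$$\langle X\rangle=\sqrt{\frac2\pi}\;\frac{e^{-c/2}}{c^{3/2}}\int_0^\infty dy\;y\sinh y\;e^{-y^2/2c}\,X(y).\tag{4.3}$$
It commutes with $\omega\to0$ by dominated convergence, since $|\Gamma(\Delta+ix)|\le\Gamma(\Delta)$. The KMS relation supplies a factor $1/2T$. Up to a temperature-independent constant, $\lim_{\omega\to0}\operatorname{Im}G^R/\omega$ is therefore
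$$K_\Delta(c)=\frac{\langle w_\Delta\rangle}{c}.\tag{4.4}$$

**High temperature.** Stirling's formula gives $w_\Delta=y^{2\Delta-1}(1+O(y^{-2}))$. Up to exponentially small terms, the weight (4.3) is $y/c$ times a Gaussian with mean and variance $c$. Hence, uniformly for $\Delta$ in compact sets,
$$K_\Delta=c^{2\Delta-2}\Big[1+\frac{\Delta(2\Delta-1)}{c}+O(c^{-2})\Big].\tag{4.5}$$
The leading term is the semiclassical value.

**Low temperature.** For small $y$,
$$w_\Delta=\pi^{2\Delta-2}\Gamma(\Delta)^2\,y\Big[1+\Big(\frac16-\frac{\psi'(\Delta)}{\pi^2}\Big)y^2+O(y^4)\Big],$$
where $\psi$ is the digamma function. Watson's lemma gives, for every $\Delta>0$,
$$K_\Delta=\pi^{2\Delta-2}\,\Gamma(\Delta)^2\sqrt{\frac{8}{\pi c}}\;\Big[1+\Big(\frac56-\frac{4\psi'(\Delta)}{\pi^2}\Big)c+O(c^2)\Big].\tag{4.6}$$
The exponent does not depend on $\Delta$. This limit is controlled by $k\to0$, where the large-$k$ series of [13] does not apply in general. In particular, (4.6) replaces the small-$CT$ forms listed there for $\Delta=\frac32$ and $\frac52$.

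Since $w_1=y$ and $w_2=y(y^2+\pi^2)$, the two integer cases are elementary [7, 9, 13]:
$$K_1=\Big(1+\frac1c\Big)\operatorname{erf}\sqrt{\frac c2}+\sqrt{\frac2{\pi c}}\,e^{-c/2},\tag{4.7}$$
$$K_2=\pi^2K_1+(c^2+6c+3)\operatorname{erf}\sqrt{\frac c2}+(c^2+5c)\sqrt{\frac2{\pi c}}\,e^{-c/2}.\tag{4.8}$$

### 4.2 Viscosity and conductivity at strong relaxation

The outer region couples the boundary source linearly to $O$ and also generates a double-trace term $O^2$ [16]. When that term is negligible, the classical transport coefficient is simply multiplied by $K_\Delta/c^{2\Delta-2}$.

In the shear channel $a_+$ is of order one for every $\alpha$, so the double-trace scale is $r_0$. Combining (3.5) and (4.4),
$$\boxed{\;\frac{4\pi\eta}{s_0}=B_\Delta^2\Big(\frac{2}{\pi b^2Cr_0}\Big)^{2\Delta-2}K_\Delta(4\pi^2CT).\;}\tag{4.9}$$
Here we assume $C\gamma\gg1$, so that the field $p$ does not alter the Schwarzian weight at $CT\sim1$. This holds automatically at fixed $\alpha/r_0>0$ and large $Cr_0$.

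In the current channel the double-trace scale is $\gamma$. For $\gamma\gg T,\,1/C$, the boundary term in (3.11) imposes $p=a$, and
$$\sigma_{\rm DC}=\sigma_0\,K_1(c).\tag{4.10}$$
This is the temperature dependence found in [13], normalized here so that it tends to $\sigma_0$ at large $CT$. We now show that it fails for smaller $\gamma$.

## 5 Conductivity at weak momentum relaxation

Let $\theta=2\pi T\tau$ and $g=\gamma/2\pi T$. The Schwarzian mode maps $\theta$ to the angle $\theta+\epsilon(\theta)$ on the disk. The bulk term in (3.11) is Weyl invariant. On shell it equals $2\pi\sum_j|j||\tilde p_j|^2$, where $\tilde p_j$ are the Fourier modes of the boundary value in the disk angle:
$$\tilde p_j=\frac1{2\pi ij}\int d\theta\;p'(\theta)\,e^{-ij(\theta+\epsilon)},\qquad j\ne0 .$$
In terms of Fourier modes in $\theta$,
$$I_{\rm eff}=I_{\rm Sch}+\pi\sigma_0V\Big[\sum_{n,l}\bar p_n\Lambda_{nl}\,p_l+g\sum_n|p_n-a_n|^2\Big],\tag{5.1}$$
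$$\Lambda_{nl}=nl\sum_{j\neq0}\frac1{|j|}\,\overline{(e^{-ij\epsilon})_{j-n}}\;(e^{-ij\epsilon})_{j-l}.\tag{5.2}$$
We integrate out $p$ and use (3.9). At the Matsubara frequency $\omega=2\pi iTn$ with $n>0$,
$$\sigma(n)=\sigma_0\,\frac gn\Big[1-g\,\big\langle(\Lambda+g)^{-1}\big\rangle_{nn}\Big].\tag{5.3}$$
The average is over $\epsilon$ and includes the determinant from the $p$ integral.

Inserting the averaged correlator into the matching formula amounts to replacing $\langle(\Lambda+g)^{-1}\rangle$ by $(\langle\Lambda\rangle+g)^{-1}$. That gives (4.10) for every $\gamma$. The replacement is not justified by $\omega\to0$, because $\Lambda$ is not diagonal. The Schwarzian mode scatters a slow wave to frequencies of order $T$, where the boundary condition depends on $\gamma/T$.

### 5.1 The first quantum correction for any $\gamma/T$

The Schwarzian propagator is [3]
$$d_j\equiv\langle|\epsilon_j|^2\rangle=\frac1{c\,j^2(j^2-1)},\qquad|j|\ge2,$$
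and the modes $j=0,\pm1$ are gauge-fixed to zero. Expanding (5.2) in $\epsilon$ gives $\Lambda^{(0)}_{nl}=|n|\delta_{nl}$ and
$$\Lambda^{(1)}_{nl}=-i\,nl\,(\operatorname{sgn}n-\operatorname{sgn}l)\,\epsilon_{n-l},\tag{5.4}$$
$$\langle\Lambda^{(2)}_{nn}\rangle=n^2\sum_j\big(|n+j|-|n|\big)d_j=2n^2\sum_{l\ge1}l\,d_{n+l}\qquad(n>0).\tag{5.5}$$
The last step pairs $j$ with $-j$. Since $\Lambda^{(1)}$ has no diagonal entries, the determinant has no term linear in $\epsilon$. It first affects (5.3) at order $c^{-2}$, as do the Schwarzian self-interactions.

The vertex (5.4) connects only modes of opposite sign. To order $1/c$ we therefore have $\langle(\Lambda+g)^{-1}\rangle_{nn}=(n+g+\Sigma_n)^{-1}$, with
$$\Sigma_n=2n^2\sum_{l\ge1}l\,d_{n+l}-\sum_{l\ge1}\frac{4n^2l^2\,d_{n+l}}{l+g}=\frac{2n^2}{c}\sum_{l\ge1}\frac{l}{(n+l)^2[(n+l)^2-1]}\;\frac{g-l}{g+l}.\tag{5.6}$$
Equation (5.3) becomes
$$\sigma(n)=\sigma_0\,\frac{g\,(1+\Sigma_n/n)}{g+n+\Sigma_n}.\tag{5.7}$$

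The series (5.6) is analytic and polynomially bounded for $\operatorname{Re}n>0$. By Carlson's theorem it is the retarded continuation, with $n=-i\omega/2\pi T$. As $n\to0$, the terms with $l\ge2$ are $O(n^2)$. The $l=1$ term has $(n+1)^2-1=n(n+2)$ in its denominator and is linear in $n$. We conclude that
$$\boxed{\;\sigma_{\rm DC}=\sigma_0\Big[1+\frac1{4\pi^2CT}\,\frac{\gamma-2\pi T}{\gamma+2\pi T}+O\big((CT)^{-2}\big)\Big].\;}\tag{5.8}$$

For $T\ll\gamma$ this reproduces (4.10). For $T\gg\gamma$ the correction has the opposite sign, and the pole of (5.7) moves to $\omega=-i\gamma(1+1/c)$. The fluctuations then enhance the relaxation rate, and with it the resistivity. The same factor $1+1/c$ was found for the shear diffusion pole in [8], where a mixed boundary condition also arises.

When $C\gamma\gg1$, the crossover at $T\sim\gamma$ lies in the perturbative regime. The relative correction equals $g(g-1)/[2\pi C\gamma(g+1)]$. It is stationary only at $g^2+2g-1=0$, so the conductivity has a minimum at
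$$T_\sigma=\frac{1+\sqrt2}{2\pi}\,\gamma=\frac{(1+\sqrt2)\,\alpha^2}{24\pi r_0},\qquad \frac{\sigma_{\rm DC}(T_\sigma)}{\sigma_0}=1-\frac{3-2\sqrt2}{2\pi C\gamma}.\tag{5.9}$$
At fixed $\mu$ the classical value (3.7) is independent of temperature [12], so no classical variation hides this dip. The $\Delta=1$ conductivity is therefore not monotonic in general.

### 5.2 The limit of slow relaxation for any $CT$

For small $\gamma$ we can treat the Schwarzian mode exactly and use kinetic theory for $p$. We keep both spatial components, $\vec p=(p_x,p_y)$.

**Kinetic equation.** At $\gamma=0$ the throat scalar obeys a Neumann condition. Its boundary propagator is $-(\pi\sigma_0V)^{-1}\log|\sin\frac12(\vartheta_1-\vartheta_2)|$, where $\vartheta=\theta+\epsilon$. Differentiating at both points shows that $\dot p$ has the correlator of $O_{\Delta=1}/\sqrt{\pi\sigma_0V}$. By (4.2), each component of $\vec p$ performs a random walk with diffusion constant
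$$D(E)=\frac12\int dt\,\langle\dot p(t)\dot p(0)\rangle_E=\frac{y}{4\pi^2C\sigma_0V}.\tag{5.10}$$

A small $\gamma$ adds the energy $U=\frac12\sigma_0V\gamma\,\vec p^{\,2}$, which is the kinetic energy of the moving fluid. The total $H=E+U$ is conserved. The relaxation rate is of order $\sigma_0V\gamma\langle D\rangle/T=\gamma K_1$, while the noise spectrum (4.1) at thermal energies is flat for $\omega\ll T$. The usual weak-coupling (Markov) approximation therefore applies when
$$\gamma K_1(c)\ll T.\tag{5.11}$$

At fixed $H$ the equilibrium density of $\vec p$ is $\rho(H-U)$. Its stationarity, together with rotation and reflection symmetry, fixes the drift. The generator of the diffusion is
$$\mathcal L=\rho^{-1}\,\nabla_p\cdot(\rho D\,\nabla_p),\tag{5.12}$$
with derivatives taken at fixed $H$. This is the known equation for a Brownian particle coupled to a finite bath [18]. Since $J_x=\partial_xU/V$, where $\partial_x=\partial/\partial p_x$, the Kubo formula reads
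$$\sigma_{\rm DC}=\frac{\langle\Psi\,\partial_xU\rangle}{VT}=\frac{\langle D|\nabla\Psi|^2\rangle}{VT},\qquad-\mathcal L\Psi=\partial_xU .\tag{5.13}$$
In this average $E$ has the distribution (4.3), and $\vec p$ is an independent Gaussian.

**Bounds.** Let $\Omega(E)=\int_0^E\rho\,dE'$ and $L(y)=\coth y-1/y$. Then
$$\frac{\Omega}{\rho}=\frac{yL(y)}{4\pi^2C},\qquad\langle yL\rangle=c,\tag{5.14}$$
where the second identity follows by integrating by parts in $E$. Below, boundary terms vanish because $\rho D$ and $\Omega$ vanish at $E=0$.

For the lower bound, equipartition gives $T=\langle p_x\partial_xU\rangle=\langle D\,\partial_x\Psi\rangle$. By Cauchy–Schwarz, $T^2\le\langle D\rangle\langle D|\nabla\Psi|^2\rangle$.

For the upper bound, note that $\rho\,\partial_xU=-\partial_x\Omega$ at fixed $H$. Hence $\langle D|\nabla\Psi|^2\rangle=\langle(\Omega/\rho)\,\partial_x\Psi\rangle$. By Cauchy–Schwarz, $\langle D|\nabla\Psi|^2\rangle\le\langle\Omega^2/(\rho^2D)\rangle$.

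Inserting (5.10) and (5.14), and using $L<1$, we obtain
$$\boxed{\;\frac1{K_1(c)}\;\le\;\frac{\sigma_{\rm DC}}{\sigma_0}\;\le\;\frac{\langle yL^2\rangle}{\langle yL\rangle}\;<\;1 .\;}\tag{5.15}$$
The conductivity is suppressed at every $CT$. The lower bound is the memory-matrix estimate [19] evaluated with the exact Schwarzian correlator.

For $c\gg1$, both bounds equal $1-1/c+1/c^2+O(c^{-3})$. The $1/c$ term agrees with the $\gamma\to0$ limit of (5.8), which was derived without kinetic theory.

For $c\ll1$, we use $L\simeq y/3$ and $\langle y^3\rangle\simeq8\sqrt{2/\pi}\,c^{3/2}$. To leading order,
$$\sqrt{\frac{\pi^3CT}{2}}\;\le\;\frac{\sigma_{\rm DC}}{\sigma_0}\;\le\;\frac{32}{9\pi}\sqrt{\frac{\pi^3CT}{2}} .\tag{5.16}$$
The two sides differ by about 13%. By (5.11), this law holds for $(C\gamma)^{2/3}\ll CT\ll1$. In that window it is the resistivity that grows as $(CT)^{-1/2}$.

## 6 Uniqueness and position of the minimum

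We return to coefficients governed by throat two-point functions, such as (4.9).

**Theorem.** The functions $K_\Delta$ defined in (4.4) have the following properties on $0<c<\infty$.

1. For $0<\Delta\le1$, $K_\Delta$ is strictly decreasing.
2. Let $\mathcal T=\sum_i\lambda_iK_{\Delta_i}$ be a finite sum with $\lambda_i>0$, all $\Delta_i\ge1$, and some $\Delta_i>1$. Then $\mathcal T$ has exactly one stationary point, and it is a nondegenerate global minimum.
3. For $\Delta>1$, the minimizer $c_{\min}(\Delta)$ of $K_\Delta$ is strictly decreasing in $\Delta$. As $\Delta\to1^+$, $c_{\min}\sim1/[2(\Delta-1)]$. As $\Delta\to\infty$, it tends to the unique minimizer $c_\infty$ of $e^{3c/2}\operatorname{erf}(\sqrt{2c})/c$.
4. For $\Delta\ge1$, the quantum value exceeds the semiclassical one at every temperature: $K_\Delta/c^{2\Delta-2}\ge K_1^{2\Delta-1}>1$.

*Proof.* By (5.14), with $\beta=1/T$,
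$$K_\Delta=\frac{\int dE\;\Omega\,e^{-\beta E}\,m_\Delta}{\int dE\;\Omega\,e^{-\beta E}},\qquad m_\Delta=\frac{w_\Delta(y)}{y\,L(y)} .\tag{6.1}$$
The function $m_\Delta$ does not depend on temperature. With $q=y/\pi$, Euler's products give
$$\frac{w_\Delta}{y}=\pi^{2\Delta-2}\,\Gamma(\Delta)^2\prod_{n\ge0}\frac{1+q^2/(n+1)^2}{1+q^2/(n+\Delta)^2}.\tag{6.2}$$
Appendix A shows that, as functions of $\log y$, $-\log L$ is strictly convex and $\log(w_\Delta/y)$ is convex for $\Delta\ge1$. So $m_\Delta$ is strictly convex in $\log y$ for $\Delta\ge1$.

*Part 1.* For $\Delta\le1$, each factor in (6.2) is non-increasing, and $L$ is strictly increasing. Thus $m_\Delta$ strictly decreases with $E$. It follows that $\partial_\beta K_\Delta=-\operatorname{Cov}(m_\Delta,E)>0$ in the measure (6.1).

*Part 2.* By (4.5) and (4.6), $\mathcal T$ diverges at both ends, so it has a minimum. For uniqueness we use the sign-counting argument for Laplace transforms [20]. Let $\beta_0$ be any stationary point, with value $\mathcal T_0$. Put $m=\sum_i\lambda_im_{\Delta_i}$ and
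$$N(\beta)=\int dE\;\Omega\,e^{-\beta E}\,(m-\mathcal T_0)=(\mathcal T-\mathcal T_0)\int dE\;\Omega\,e^{-\beta E}.$$
Then $N(\beta_0)=N'(\beta_0)=0$. So $m-\mathcal T_0$ is orthogonal to every linear function of $E$ in the weight $\Omega e^{-\beta_0E}$, and it must change sign at least twice. By strict convexity it changes sign exactly twice, at $E_1<E_2$, and is negative only between them. Therefore
$$N''(\beta_0)=\int dE\;\Omega\,e^{-\beta_0E}\,(m-\mathcal T_0)(E-E_1)(E-E_2)>0 .$$
Every stationary point is thus a nondegenerate minimum. Two minima would enclose a maximum, so there is only one.

*Part 3.* From (4.3), $\partial_c\log K_\Delta$ equals $\langle y^2w_\Delta\rangle/(2c^2\langle w_\Delta\rangle)$ plus a term independent of $\Delta$. For $\Delta'>\Delta$, (6.2) shows that $w_{\Delta'}/w_\Delta$ strictly increases with $y$. Reweighting by this ratio raises the mean of $y^2$, so $\partial_c\log K_{\Delta'}>\partial_c\log K_\Delta$. Hence $K_{\Delta'}$ is already increasing at $c_{\min}(\Delta)$, which proves the monotonicity.

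For the limits we use an elementary fact. If functions that first decrease and then increase converge pointwise to a function with a strict global minimum, their minimizers converge to its minimizer.

Set $\delta=\Delta-1$ and $c=x/\delta$. By (4.5), as $\delta\to0^+$,
$$\delta^{-1}\log K_\Delta+2\log\delta\;\longrightarrow\;2\log x+1/x ,$$
whose minimum is at $x=\frac12$.

As $\Delta\to\infty$, monotone convergence in (6.2) gives
$$\frac{K_\Delta}{\pi^{2\Delta-2}\Gamma(\Delta)^2}\;\longrightarrow\;\frac{\langle\sinh y\rangle}{c}=\frac{e^{3c/2}\operatorname{erf}\sqrt{2c}}{c}.$$
The argument of part 2 applies to this limit, because $\log(\sinh y/y)=\sum_{n\ge1}\log(1+q^2/n^2)$ is convex in $\log y$. Its minimizer is therefore unique.

*Part 4.* The function $\log(w_\Delta/y^{2\Delta-1})$ is convex in $\log y$ and tends to zero at infinity, so it is non-negative. Jensen's inequality then gives $\langle w_\Delta\rangle\ge\langle y\rangle^{2\Delta-1}=(cK_1)^{2\Delta-1}$. Finally, $K_1=\langle y\rangle/\langle yL\rangle>1$. ∎

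The constant $c_\infty$ solves
$$\frac32-\frac1c+\sqrt{\frac2{\pi c}}\;\frac{e^{-2c}}{\operatorname{erf}\sqrt{2c}}=0 .$$
The left side changes sign between $c=0.50$ and $0.51$, and $c_\infty\approx0.503$. For every $\Delta>1$ we thus have the sharp bound
$$CT_{\min}>\frac{c_\infty}{4\pi^2}\approx0.0127 .\tag{6.3}$$

For $\Delta=2$, (4.8) gives $K_2/\pi^2\approx2.832,\ 2.826,\ 2.835$ at $c=0.8,\ 0.9,\ 1.0$. The minimum therefore lies in this interval, at $CT_{\min}\approx0.022$. This agrees with the series estimate of [9] and corrects the value $0.01769$ quoted in [13].

## 7 Summary and conclusions

When a transport coefficient is given by throat two-point functions, its shape is now fixed for every $\Delta$. It grows as $(CT)^{-1/2}$ with the coefficient (4.6), and it has exactly one minimum when $\Delta>1$. That minimum obeys (6.3) and moves into the weakly coupled regime as $\Delta\to1$. For the linear axion model, (4.9) gives the viscosity together with its normalization.

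The conductivity belongs to this class only when momentum relaxes quickly:

| Regime | $\sigma_{\rm DC}/\sigma_0$ |
|---|---|
| $\gamma\gg T,\ 1/C$ | $K_1>1$, growing as $(CT)^{-1/2}$ at small $CT$ |
| $CT\gg1$, any $\gamma/T$ | Equation (5.8); the correction changes sign at $2\pi T=\gamma$ |
| $\gamma K_1\ll T$ | Below 1 and bounded by (5.15), falling as $(CT)^{1/2}$ at small $CT$ |

The theorem is a rigorous statement about the disk correlator. Equation (5.8) is a one-loop result in the effective theory (3.11). The bounds (5.15) are exact within the kinetic description, which requires (5.11).

We have not determined transport when both $C\gamma\lesssim1$ and $T\lesssim(\gamma^2/C)^{1/3}$. There the momentum and the Schwarzian mode are strongly coupled to each other. It also remains to include the inhomogeneous modes of [14] and the level statistics of [10] at weak relaxation.

## A The convexity lemma

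**Lemma.** As functions of $\log y$, (a) $-\log L$ is strictly convex, and (b) $\log(w_\Delta/y)$ is convex for $\Delta\ge1$.

We use the following result of [21]. If $\sum a_nx^n$ and $\sum b_nx^n$ converge for all $x$, with $b_n>0$ and $a_n/b_n$ strictly decreasing, then their ratio is strictly decreasing for $x>0$.

*Proof of (a).* We have
$$\frac{yL'}{L}=\frac{\sinh^2y-y^2}{\sinh y\,(y\cosh y-\sinh y)}=\frac{\sum_{n\ge2}(2y)^{2n}/(2n)!}{\sum_{n\ge2}(n-1)(2y)^{2n}/(2n)!}.$$
This is positive. It is strictly decreasing because the coefficient ratio is $1/(n-1)$.

*Proof of (b).* Up to a constant, $w_\Delta/y=|\Gamma(\Delta+iq)/\Gamma(1+iq)|^2$. The integral representation of $\psi'$ gives
$$q\,\partial_q\log\frac{w_\Delta}y=2\int_1^\Delta da\,A_a(q),\qquad A_a(q)=q\int_0^\infty dt\,\varphi_a(t)\sin qt,\qquad\varphi_a=\frac{te^{-at}}{1-e^{-t}} .$$
It suffices to show that $A_a$ is increasing for $a\ge1$. Integrating by parts and then differentiating in $q$,
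$$A_a'(q)=\int_0^\infty dt\;t\,[-\varphi_a'(t)]\sin qt .\tag{A.1}$$
Up to a positive factor, this is the three-dimensional Fourier transform of $-\varphi_a'$. We show that it is positive by writing $-\varphi_a'$ as a mixture of overlap volumes of balls. This is the "Euclid's hat" criterion [22]. The function $A_a/q^2$ is a Mathieu series, whose link to positive definiteness is discussed in [23].

First take $a=1$. Direct differentiation gives
$$-\frac{\varphi_1'''}{t}=\frac{\cosh t+2-3\sinh t/t}{2(\cosh t-1)^2}=\frac{\sum_{n\ge2}(2n-2)\,t^{2n}/(2n+1)!}{\sum_{n\ge2}(4^n-4)\,t^{2n}/(2n)!}.$$
The coefficient ratio $(2n-2)/[(2n+1)(4^n-4)]$ falls by more than a factor of two at each step. So $-\varphi_1'''/t$ is positive and strictly decreasing. Integrating from infinity shows that $\varphi_1''$, $-\varphi_1'$ and $\varphi_1$ are also positive and decreasing.

Now let $a=1+\nu$ with $\nu\ge0$, so that $\varphi_a=e^{-\nu t}\varphi_1$. Then
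$$v(t)\equiv-\frac{\varphi_a'''}{t}=e^{-\nu t}\;\frac{\nu^3\varphi_1-3\nu^2\varphi_1'+3\nu\varphi_1''-\varphi_1'''}{t}$$
is positive and strictly decreasing. Moreover,
$$-\varphi_a'(t)=\int_t^\infty ds\,[-v'(s)]\,\frac{(s-t)^2(2s+t)}{6},\tag{A.2}$$
because both sides vanish at infinity and have second derivative $t\,v(t)$.

We insert (A.2) into (A.1) and use
$$\int_0^s dt\;t\sin qt\;\frac{(s-t)^2(2s+t)}6=\frac8{q^5}\Big(\sin\frac{qs}2-\frac{qs}2\cos\frac{qs}2\Big)^2 .$$
The order of integration may be exchanged, since $v'$ is $O(s^{-2})$ at the origin and decays exponentially. The result is
$$A_a'(q)=\frac8{q^5}\int_0^\infty ds\,[-v'(s)]\Big(\sin\frac{qs}2-\frac{qs}2\cos\frac{qs}2\Big)^2>0 .\qquad∎$$
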